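\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gb}{\overline{G}}
\newcommand{\K}{{\cal K}}

\begin{document}

\begin{center}
{\Large \bf Positive unintegrated parton distributions\\[2mm] at any logarithmic order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an explicit expression for the unintegrated parton distribution, in terms of the conventional densities, which can be carried to any logarithmic order. It is a single integral over Gaussians in the transverse momentum $k_t$, with a non-negative weight, and it integrates exactly to the conventional density. Under stated regularity conditions we prove that at order $n$ it reproduces the Collins--Soper--Sterman distribution with relative error $O(\alpha_S^{n+1})$, up to power corrections. At large hard scale $\mu$ the bound is uniform down to $k_t=0$, through the point where the local momentum-space formula has a pole. The same expression for the parton luminosity extends the DDT formula to all logarithmic orders. We also bound the effect of the non-perturbative domain, and show that under the same conditions the resummed distribution is itself positive for $k_t\ll\mu$.
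\end{abstract}

\section{Introduction}

A hard process which is sensitive to the transverse momenta of the incoming partons calls for distributions $f_a(x,k_t^2,\mu^2)$ that are {\it unintegrated} over $k_t$. Kimber, Martin and Ryskin (KMR) \cite{KMR} built these from the conventional densities, $a=xq$ or $xg$, by assigning all of $k_t$ to the last step of the DGLAP evolution. In the double logarithm limit their result is
\begin{equation}\label{kmr}
f_a(x,k_t^2,\mu^2)=\left.\frac{\partial}{\partial\ln\lambda^2}\left[T_a(\lambda,\mu)\,a(x,\lambda^2)\right]\right|_{\lambda=k_t},
\end{equation}
where $T_a$ is the Sudakov factor, and the corresponding luminosity has the DDT form \cite{DDT}. They noted that this luminosity can become negative. They estimated the effect of the region below the input scale $q_0$ by comparing two models.

The prescription has since been refined and supplied with next-to-leading order splitting functions \cite{MRW}. Its differential and integral forms were found to be inequivalent for ordinary parton densities \cite{GBS}, and exactly normalized versions were constructed by Nefedov and Saleev \cite{NS} and by Guiot \cite{GUIOT}. All these versions keep the last-step approximation, and so omit the vector sum of the recoils from several emissions.

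We count logarithms in the exponent. Thus N$^{n+1}$LL accuracy means a relative error $O(\alpha_S^{n+1})$ at fixed $\alpha_S\ln(\mu^2/k_t^2)$. In this counting the omitted recoil is already an NLL effect.\footnote{The comparison with resummation in \cite{NS} is made at fixed coupling and keeps the highest logarithm of each Fourier transform. It is not sensitive to this effect.} The parton branching method includes the recoil by solving a branching equation numerically, and its Sudakov factor has now reached NNLL \cite{PB}.

Higher accuracy is available in the impact parameter formalism of Collins, Soper and Sterman (CSS) \cite{PP,CSS}, where fits are performed at N$^4$LL \cite{N4LL}. There the distribution is an oscillatory Bessel integral. It need not be positive, and it integrates to the conventional density only up to corrections \cite{EMSS}. Attempts to bring it to a local DDT-like form \cite{EV} meet a spurious pole at NLL, and divergent series \cite{FNR,BFR}. The pole can be avoided by a Monte Carlo sum over emissions \cite{MRT}, by evolution in distribution space \cite{ET}, or by semi-analytic methods \cite{KLV} (see also \cite{CS26} and the analytic work quoted there). Most recently Keller \cite{KELLER} has evaluated the CSS operator by repeated momentum-space convolutions, with absolute error bounds. As he points out, the output is not a non-negative normalized distribution.

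Here we give a single formula which is explicit, non-negative, exactly normalized and accurate to any chosen logarithmic order. We prove a {\it pointwise relative} error bound which, at large $\mu$, holds down to $k_t=0$. To our knowledge no earlier prescription has all these properties. We take the CSS coefficients as given, and we borrow three ideas. Superpositions of Gaussians are a classical tool \cite{SCH}. The inversion of a Laplace transform by derivatives of $1/\Gamma$ is familiar from event shapes \cite{CTTW}. The observation that one should expand about a scale which is integrated over, and not about $k_t$, is due to \cite{MRT}.

Section 2 contains the general expression, the statement of its accuracy, two limiting cases and the luminosity function. The error bound is proved in Section 3. In Section 4 we treat the non-perturbative domain and the limit $k_t\to0$. Section 5 gives our conclusions.

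\section{Unintegrated partons as a superposition of Gaussians}

We fix $x$ and $\mu$, and write $k=k_t$, $a_\mu=a(x,\mu^2)$ and
\begin{equation}
t=\ln(\lambda^2/\mu^2),\qquad t_0=\ln(q_0^2/\mu^2),\qquad \partial=\partial/\partial t .
\end{equation}
The result we need from \cite{CSS} is the following. The unpolarized distribution, with renormalization scale $\mu$ and rapidity parameter $\zeta=\mu^2$, is
\begin{equation}\label{css}
\Phi(k)\equiv\frac{f_a^{\rm CSS}}{k^2}=\frac12\int_0^\infty b\,db\,J_0(kb)\,W(t),\qquad \lambda=\frac{2e^{-\gamma_E}}{b}.
\end{equation}
At small $b$ the function $W$ is equal, up to higher twist terms, to $F=T_aH_a$, where
\begin{align}
T_a&=\exp\left(-\int_{\lambda^2}^{\mu^2}\frac{dp^2}{p^2}\left[A_a(\alpha_S(p))\ln\frac{\mu^2}{p^2}+B_a(\alpha_S(p))\right]\right),\\
H_a&=\sum_{a'}\int_x^1dz\;{\cal C}_{aa'}(z,\alpha_S(\lambda))\;a'\!\left(\frac xz,\lambda^2\right).
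\end{align}
The coefficients are power series in $\alpha_S$, with $A_a=C_a\alpha_S/2\pi+\ldots$, $B_a=O(\alpha_S)$ and ${\cal C}_{aa'}=\delta_{aa'}\delta(1-z)+\ldots$, where $C_q=C_F$ and $C_g=C_A$. Thus $F$ is the all-order version of the bracket in (\ref{kmr}). Its logarithmic slope is
\begin{equation}\label{r}
r(t)=\partial\ln F=-t\,A_a(\alpha_S(\lambda))+B_a(\alpha_S(\lambda))+\partial\ln H_a .
\end{equation}

\subsection{The general expression}

Consider Gaussians $e^{-k^2/\sigma^2}/\sigma^2$ of width $\sigma^2=e^{\gamma_E}\lambda^2$, superposed with a weight $dG(t)$. Each corresponds in (\ref{css}) to $e^{-\sigma^2b^2/4}$. After an integration by parts the superposition therefore corresponds to
\begin{equation}\label{K}
(\K G)(t)=\int_{-\infty}^{\infty}dy\,w(y)\,G(t+y),\qquad w(y)=\exp\left(y-\gamma_E-e^{y-\gamma_E}\right).
\end{equation}
For ${\rm Re}\,z>-1$ Euler's integral gives
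\begin{equation}\label{h}
\K\,e^{zt}=\frac{e^{zt}}{h(z)},\qquad h(z)=\frac{e^{-\gamma_Ez}}{\Gamma(1+z)}=\prod_{j=1}^\infty\left(1+\frac zj\right)e^{-z/j}.
\end{equation}
So the equation $\K G=F$ is formally solved by $G=h(\partial)F$. The important point is that $h$ has no singularities and is positive for $z>-1$. We may expand it about the local slope $r$, however large that slope is.

Define $m_j(t)$ by the Taylor expansion $F(t+y)=F(t)\,e^{r(t)y}\sum_jm_j\,y^j/j!$, so that
\begin{equation}
m_0=1,\quad m_1=0,\quad m_2=r',\quad m_3=r'',\quad m_4=r'''+3r'^2,\quad\ldots
\end{equation}
For $n=0,1,2,\ldots$ we set
\begin{equation}\label{Gn}
G_n(t)=F(t)\sum_{j=0}^{2n}\frac{m_j(t)}{j!}\,h^{(j)}(r(t)).
\end{equation}
The NLL and NNLL weights are, with $\psi=\Gamma'/\Gamma$,
\begin{equation}
G_0=\frac{e^{-\gamma_Er}\,T_aH_a}{\Gamma(1+r)},\qquad
G_1=G_0\left\{1+\frac{r'}2\left[\big(\gamma_E+\psi(1+r)\big)^2-\psi'(1+r)\right]\right\}.
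\end{equation}
The DGLAP equation expresses all the derivatives through the densities at the scale $\lambda$.

Close to $\lambda=\mu$ the function $G_n$ may decrease, or exceed $a_\mu$. We therefore use
\begin{equation}\label{Gbar}
\Gb(t)=\begin{cases}
0, & t<t_0,\\
\min\left\{a_\mu,\ \max\left[0,\ \max_{t_0\le s\le t}G_n(s)\right]\right\}, & t_0\le t<0,\\
a_\mu, & t\ge0.
\end{cases}
\end{equation}
We shall see that this change costs only power corrections. Our expression for the unintegrated distribution is
\begin{equation}\label{main}
\boxed{\;f_a^{(n)}(x,k^2,\mu^2)\equiv k^2\,\Phi_n(k)=\int d\Gb(t)\;\frac{k^2}{\sigma^2}\,e^{-k^2/\sigma^2},\qquad\sigma^2=e^{\gamma_E}\mu^2e^t.\;}
\end{equation}
The integral includes the steps of $\Gb$ at $t_0$ and at $0$. It samples the densities and the coupling only at $q_0\le\lambda\le\mu$. Since $\Gb$ is non-decreasing and runs from $0$ to $a_\mu$, we have, at every order and for any value of the coupling,
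\begin{equation}\label{norm}
f_a^{(n)}\ge0,\qquad\int_0^\infty\frac{dk^2}{k^2}\,f_a^{(n)}(x,k^2,\mu^2)=a(x,\mu^2).
\end{equation}
This is the normalization advocated in \cite{GUIOT}. To obtain instead the upper limit $\mu^2$, as in \cite{NS}, divide each Gaussian by $1-e^{-\mu^2/\sigma^2}$. The accuracy is the same in both cases.

\subsection{Statement of the accuracy}

Let $\eps=\alpha_S(\mu)$ and $\rho(t)=\eps(1+|t|)$. We assume that the following hold for some fixed $M\ge1$.
\begin{itemize}
\item[(a)] $1/M\le\eps|t_0|\le M$ and $|F(0)-a_\mu|\le M\eps\,a_\mu$.
\item[(b)] For $t_0\le t\le0$ we have $F>0$ and
\begin{equation}\label{condb}
\frac{\eps|t|}{M}-M\eps\le r\le M\rho,\qquad|r^{(j)}|\le M\eps^j\quad(1\le j\le2n+7).
\end{equation}
\item[(c)] $W$ has four continuous derivatives, and
\begin{align}
|\partial^i(W-F)|&\le M\,e^{t_0-t}F(t) && (t_0\le t\le0,\ \ 0\le i\le4),\label{c1}\\
|\partial^iW|&\le M\,F(t_0)\,e^{(1+1/M)(t-t_0)} && (t\le t_0,\ \ 0\le i\le4),\label{c2}\\
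|\partial^iW|&\le M\eps\,a_\mu(1+t)^M && (t\ge0,\ \ 1\le i\le4).\label{c3}
\end{align}
\end{itemize}

Conditions (a) and (b) are the usual logarithmic counting. At fixed flavour number they follow from (\ref{r}) and $\partial^j\alpha_S=O(\alpha_S^{j+1})$, provided that $\alpha_S(q_0)/\alpha_S(\mu)$ is held fixed, that $H_a=a\,[1+O(\alpha_S)]$, and that $\partial^j\ln H_a=O(\alpha_S^j)$. The last two requirements mean that convolutions with the DGLAP and matching kernels are bounded by multiples of $a(x,\lambda^2)$. That is, $x$ is not so close to 0 or 1 as to produce further large logarithms.

Condition (\ref{c3}) expresses the logarithmic behaviour of perturbation theory at $b<1/\mu$. Conditions (\ref{c1}) and (\ref{c2}) are our only assumptions about non-perturbative physics. They allow higher twist terms of relative size $q_0^2b^2$, and any shape and sign of $W$ at large $b$ with a fall-off faster than $1/b^2$.

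Our main result is as follows. {\it There are constants $C$ and $\eps_0>0$, depending only on $n$ and $M$, such that for $\eps<\eps_0$ and every $k\ge0$}
\begin{equation}\label{bound}
|\Phi_n(k)-\Phi(k)|\le C\left[\left(\eps^{n+1}+\chi\right)\Phi_n(k)+\frac{\eps\,a_\mu}{\mu^2}\right],
\end{equation}
{\it where $\chi=(q_0^2/k^2)\left[1+\ln(k^2/q_0^2)\right]$ for $k\ge q_0$ and $\chi=1$ for $k\le q_0$.}

The last term has the size of the usual fixed-order matching term. In Section 4 we show that $\chi$ may be dropped, for all $k$, when $r(t_0)$ exceeds 1 by a fixed amount.

\subsection{Two limits}

In both limits we extend the $t$ integration to the whole line and use $G_n$ in place of $\Gb$.

First let $r$ be constant, with $0<r<1$. Then $G_n=h(r)F$, and the substitution $v=k^2/\sigma^2$ in (\ref{main}) gives
\begin{equation}\label{power}
f_a=e^{-2\gamma_Er}\,\frac{\Gamma(1-r)}{\Gamma(1+r)}\;\partial F\Big|_{\lambda=k}
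=\left[1+\tfrac23\zeta(3)\,r^3+\ldots\right]\partial F\Big|_{\lambda=k}.
\end{equation}
For small $r$ we recover (\ref{kmr}) and, if $T_a=1$, the BFKL relation $f_a=\partial a/\partial\ln\lambda^2$. Since $r\sim\alpha_S\ln(\mu^2/k^2)$, the prefactor is an NLL effect. It is the factor found in \cite{FNR}, with its pole at $r=1$. The pole comes from keeping $r$ frozen as $\lambda\to\infty$. In (\ref{main}) the slope varies with $\lambda$, the range is finite, and there is no pole.

Second, take the double logarithm limit at fixed coupling, $F=a_\mu e^{-\bar\alpha t^2/2}$ with $\bar\alpha=C_a\alpha_S/2\pi$. Then $r=-\bar\alpha t$ and $m_j=\langle(i\sqrt{\bar\alpha}Z)^j\rangle$, where the average is over a normal variable $Z$ of zero mean and unit variance. As $h$ is an entire function of order one, $|h(z)|\le\exp[C(1+|z|^{3/2})]$, and its Taylor series may be averaged term by term. The series (\ref{Gn}) thus converges for every $\bar\alpha$, to
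\begin{equation}
G_\infty=F\,\big\langle h(r+i\sqrt{\bar\alpha}Z)\big\rangle=a_\mu\big\langle h(i\sqrt{\bar\alpha}Z)\,e^{i\sqrt{\bar\alpha}Zt}\big\rangle .
\end{equation}
The two forms are related by the contour shift $Z\to Z+i\sqrt{\bar\alpha}\,t$. By (\ref{h}), $\K G_\infty=a_\mu\langle e^{i\sqrt{\bar\alpha}Zt}\rangle=F$. In this limit our expansion converges to the exact weight.

\subsection{The luminosity function}

For two incoming partons, 1 and 2, the transverse momentum convolution which defines the luminosity in \cite{KMR} can be done exactly:
\begin{equation}\label{lum2}
{\cal L}_{12}(x_1,x_2,q_t)=\int d\Gb_1\int d\Gb_2\;\frac{e^{-q_t^2/(\sigma_1^2+\sigma_2^2)}}{\sigma_1^2+\sigma_2^2}.
\end{equation}
No ordering of the two transverse momenta is assumed. There is also a form with one integration. Build $\Gb_{12}$ from (\ref{Gn}) and (\ref{Gbar}), with $F=F_1F_2$, $r=r_1+r_2$ and $a_\mu=a_{1\mu}a_{2\mu}$. Then
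\begin{equation}\label{lum1}
{\cal L}^{(n)}_{12}(x_1,x_2,q_t)=\int d\Gb_{12}(t)\;\frac{e^{-q_t^2/\sigma^2}}{\sigma^2}.
\end{equation}
This is the all-order counterpart of the DDT formula. Both forms are positive and integrate over $q_t^2$ to $a_{1\mu}a_{2\mu}$. Both differ from the CSS luminosity, which is (\ref{css}) with $W=W_1W_2$, by at most the right-hand side of (\ref{bound}) with $\Phi_n$ replaced by ${\cal L}^{(n)}_{12}$.

\section{The accuracy of the $k_t$ distribution}

We now prove (\ref{bound}). Throughout, $\eps$ is sufficiently small. The letters $C$ and $c$ denote positive constants which depend only on $n$ and $M$, as do the constants implied by $O(\ldots)$.

It is convenient to continue $r$ to all real $t$. Beyond each end point $t_e$ of $[t_0,0]$ we use its Taylor polynomial of degree $2n+7$, with the non-constant terms switched off smoothly within $|t-t_e|\le\delta/\eps$. If the constant $\delta$ is small enough, then on the whole line
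\begin{equation}\label{ext}
-\tfrac12\le r\le R,\qquad|r|\le C\rho,\qquad|r^{(j)}|\le C\eps^j\quad(1\le j\le2n+7),
\end{equation}
for some constant $R\ge1$. This continues $F$ and $G_n$ as well, and
\begin{equation}\label{growth}
F(t+y)\le F(t)\,\max\left(e^{Ry},e^{-y/2}\right).
\end{equation}
The continuation changes neither $\Gb$ nor $W$.

Each $m_j$ is a sum of products $r^{(i_1)}\cdots r^{(i_p)}$ with all $i_q\ge1$ and $\sum(i_q+1)=j$. Such a product is $O(\eps^{j-p})$, and $p\le j/2$. Hence
\begin{equation}\label{mj}
m_j\,h^{(j)}(r)=O\big(\eps^{\lceil j/2\rceil}\big),
\end{equation}
and the same holds for $m_j$ itself. Every $t$ derivative brings one more power of $\eps$.

\subsection{The weight}

Put $S=\rho F$. By (\ref{mj}),
\begin{equation}
G_n=F\,[h(r)+O(\eps)],\qquad G_n'=F\,[r\,h(r)+O(\eps)],
\end{equation}
and the product in (\ref{h}) shows that $c\le h(r)\le1$. On $[t_0,0]$ conditions (a) and (b) give
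\begin{equation}
\ln(F/a_\mu)\le M\eps(1+|t|)-\eps t^2/2M .
\end{equation}
We can therefore choose a constant $t_1<-1$, independent of $\eps$, such that
\begin{equation}\label{bulk}
r>0,\qquad G_n'\ge cS,\qquad0<G_n\le a_\mu\qquad\text{for }t_0\le t\le t_1 .
\end{equation}
On this interval $\Gb=G_n$. On $[t_1,0]$ each of $F$, $G_n$ and $\Gb$ equals $a_\mu[1+O(\eps)]$. Integrating $|G_n'|\le CS$ away from $t=0$, we then find
\begin{align}
|\Gb(s)-G_n(s)|&\le C\eps\,a_\mu\,e^{(R+1)s} && (s\ge t_1),\label{uv1}\\
0\le a_\mu-\Gb(s)&\le C\eps\,a_\mu(1+s^2) && (s\le0).\label{uv2}
\end{align}
For $s<t_0$ the second inequality holds because $\eps t_0^2\ge1$.

We also have $F(t)\le CF(t')$ for $t_0\le t\le t'\le0$, since $r$ can be negative only on $[t_1,0]$. Moreover $\rho(t)\le(1+|t-t'|)\,\rho(t')$ and $\rho(t_0)\ge1/M$. Thus in the same range
\begin{equation}\label{S}
S(t)\le C(1+t'-t)\,S(t'),\qquad F(t)\le M(1+t-t_0)\,S(t).
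\end{equation}

\subsection{The comparison in impact parameter space}

Derivatives of $\K G$ may be moved on to $w$. For $i\le4$ and any fixed $\nu\ge0$, the function $|w^{(i)}(y)|$ is bounded by a constant times $\min(e^y,e^{-\nu y})$.

We first show that, for $l=n+2$,
\begin{equation}\label{inv}
\partial^i(\K G_l-F)=O(\eps^{l+1})\,F\qquad(0\le i\le4).
\end{equation}
Fix $t$, and put $\bar r=r(t)$ and $N=2l+1$. Write
\begin{equation}
F(t+y)=F(t)\,e^{\bar ry}E(y),\qquad\ln E(y)=\int_0^y[r(t+y')-\bar r]\,dy' .
\end{equation}
By (\ref{ext}) the $j$th derivative of $\ln E$ is $O(\eps^{j/2})(1+|y|)$ for $1\le j\le N+1$. Therefore
\begin{equation}\label{E}
|E^{(N+1)}(y)|\le C\eps^{l+1}(1+|y|)^{N+1}E(y).
\end{equation}
Let $P$ be the Taylor polynomial of $E$ at $0$, and $p$ that of $h$ at $\bar r$, both of degree $N$. The definition of $m_j$ gives, at every point, the identity
\begin{equation}\label{poly}
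p(\partial)F=F\sum_{j=0}^N\frac{m_j}{j!}\,p^{(j)}(r).
\end{equation}
We compare this with $G_l$ at the point $t+y$. There $|r-\bar r|\le C\eps|y|$, so that
\begin{equation}
m_j\left[h^{(j)}(r)-p^{(j)}(r)\right]=O\big(\eps^{j/2}(\eps|y|)^{N+1-j}\big)=O(\eps^{l+1})(1+|y|)^{N+1}.
\end{equation}
The term $m_Nh^{(N)}$, which is absent from $G_l$, is $O(\eps^{l+1})$ by (\ref{mj}). Next we replace $E$ by $P$ in $p(\partial)F$, and bound the difference by Taylor's theorem, using (\ref{E}) and (\ref{growth}). The outcome is
\begin{equation}\label{frozen}
G_l(t+y)=F(t)\left\{p(\partial_y)\left[e^{\bar ry}P(y)\right]+O(\eps^{l+1})\,V(y)\right\},
\end{equation}
where $V(y)=(1+|y|)^{2N+2}\max(e^{Ry},e^{-y/2})$.

Now $\K\,p(\partial_y)$ multiplies $e^{zy}$ by $p(z)/h(z)=1+O((z-\bar r)^{N+1})$. Differentiating up to $N$ times with respect to $z$ at $z=\bar r$, we see that it leaves $e^{\bar ry}P(y)$ unchanged. At $y=0$ the function $F(t)e^{\bar ry}P(y)$ has the same value, and the same first four derivatives, as $F(t+y)$. The remainder in (\ref{frozen}) contributes $O(\eps^{l+1})F(t)$, because $\int|w^{(i)}|V\,dy$ is finite. This proves (\ref{inv}).

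We return to order $n$. By (\ref{mj}), $G_{n+2}-G_n=uF$, where $u=O(\eps^{n+1})$ and the first four derivatives of $u$ are $O(\eps^{n+2})$. Also $\partial^iF=O(\rho)F$ for $1\le i\le4$. Hence $\partial^i(uF)=O(\eps^{n+1})\rho_iF$, where $\rho_0=1$ and $\rho_i=\rho$ for $i\ge1$. The operator $\K$ preserves this estimate, by (\ref{growth}) and $\rho(t+y)\le(1+|y|)\rho(t)$. Thus
\begin{equation}\label{invn}
\partial^i(\K G_n-F)=O(\eps^{n+1})\,\rho_i\,F .
\end{equation}

The impact parameter form of (\ref{main}) is $W_n=\K\Gb$, and $\Gb(s)$ differs from $G_n(s)$ only for $s<t_0$ and $s>t_1$. Let $t_0\le t\le0$. The region $s<t_0$ changes $\partial^i\K G_n$ by at most
\begin{equation}
C\int_{-\infty}^{t_0}ds\;e^{s-t}F(t_0)\,e^{(t_0-s)/2}\le Ce^{t_0-t}F(t).
\end{equation}
For the region $s>t_1$ we use (\ref{uv1}) and $\nu=R+2$. It contributes at most $C\eps a_\mu e^{(R+2)t}$, which by (\ref{growth}) is at most $C\eps e^{2t}F(t)$. Altogether
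\begin{equation}\label{window}
|\partial^i(W_n-F)|\le C\left[\eps^{n+1}\rho_i+e^{t_0-t}+\eps e^{2t}\right]F\qquad(t_0\le t\le0,\ \ 0\le i\le4).
\end{equation}

Outside this interval $W_n$ obeys (\ref{c2}) and (\ref{c3}), up to a constant factor. Indeed $\Gb(s)$ vanishes for $s<t_0$ and is at most $CF(t_0)e^{R(s-t_0)}$ otherwise. Taking $\nu=R+2$ gives $|\partial^iW_n|\le CF(t_0)e^{(R+2)(t-t_0)}$ for $t\le t_0$. For $t\ge0$ and $i\ge1$ we have $\partial^iW_n=\partial^i\K(\Gb-a_\mu)$, which is $O(\eps a_\mu)$ by (\ref{uv2}).

\subsection{The return to transverse momentum}

Let $D=W_n-W$. We integrate (\ref{css}) by parts four times, using
\begin{equation}
\frac{d}{db}\left[b^{j+1}J_{j+1}(kb)\right]=k\,b^{j+1}J_j(kb),\qquad-\frac1b\frac d{db}=\frac2{b^2}\,\partial .
\end{equation}
Each boundary term is $b^2$ times a bounded function times a combination of $D$ and its $t$ derivatives. These terms vanish at both ends, by (\ref{c2}) and (\ref{c3}). We obtain
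\begin{equation}\label{hankel}
\mu^2(\Phi_n-\Phi)=e^{-2\gamma_E}\int_{-\infty}^\infty dt\;e^{-t}\,\frac{J_4(kb)}{(kb/2)^4}\;\partial(\partial+1)(\partial+2)(\partial+3)\,D,
\end{equation}
which holds at $k=0$ by continuity. Only derivatives of $D$ appear, so we may use the factor $\rho$ in (\ref{window}).

Define
\begin{equation}
\tau=\max\left\{t_0,\ln\frac{k^2}{\mu^2}\right\},\qquad\chi(t)=(1+t-t_0)\,e^{t_0-t},\qquad I(\tau)=\int_\tau^0e^{-t}S(t)\,dt .
\end{equation}
Then $\chi(\tau)$ is the $\chi$ of (\ref{bound}). Since $|J_4(v)/v^4|\le C\min(1,v^{-9/2})$, the Bessel factor in (\ref{hankel}) is at most
\begin{equation}\label{kernel}
C\min\left\{1,\ \exp\left[\tfrac94\big(\max(t,t_0)-\tau\big)\right]\right\}.
\end{equation}
From (\ref{c1}), (\ref{window}) and (\ref{S}), for $t_0\le t\le0$ and $1\le i\le4$,
\begin{equation}\label{D}
|\partial^iD|\le C\left[\eps^{n+1}+\chi(t)\right]S(t)+C\eps\,a_\mu e^{2t}.
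\end{equation}

Suppose first that $\tau\le-1$. Applying (\ref{S}) on $[\tau,\tau+1]$ gives $e^{-\tau}S(\tau)\le CI(\tau)$. There are four contributions to (\ref{hankel}).
\begin{itemize}
\item[(i)] The last term of (\ref{D}) and the region $t>0$ together give at most $C\eps a_\mu$.
\item[(ii)] For $\tau\le t\le0$ the first term of (\ref{D}) gives at most $C[\eps^{n+1}+\chi(\tau)]I(\tau)$, since $\chi$ decreases.
\item[(iii)] For $t_0\le t\le\tau$ put $y=\tau-t$. Then $\chi(t)\le e^y\chi(\tau)$ and $S(t)\le C(1+y)S(\tau)$. The first term of (\ref{D}) gives at most
\[
C\left[\eps^{n+1}+\chi(\tau)\right]e^{-\tau}S(\tau)\int_0^\infty(1+y)\,e^{2y-9y/4}\,dy\le C\left[\eps^{n+1}+\chi(\tau)\right]I(\tau).
\]
\item[(iv)] The region $t<t_0$ gives at most $Ce^{-t_0}F(t_0)\,e^{9(t_0-\tau)/4}$. By (\ref{S}) this is at most $C\chi(\tau)e^{-\tau}S(\tau)\le C\chi(\tau)I(\tau)$.
\end{itemize}

It remains to compare $I$ with $\Phi_n$, and here the positivity of the weight is essential. We may discard all of the integral (\ref{main}) except the part $\tau\le t\le t_1$, where $e^{-k^2/\sigma^2}\ge e^{-1}$ and (\ref{bulk}) applies. So, for $\tau\le t_1$,
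\begin{equation}\label{lower}
\mu^2\Phi_n(k)\ge c\int_\tau^{t_1}e^{-t}S(t)\,dt .
\end{equation}
The interval $[t_1,0]$ contributes $O(\eps a_\mu)$ to $I$. Hence $I(\tau)\le C(\mu^2\Phi_n+\eps a_\mu)$, and (\ref{bound}) follows for $\tau\le-1$.

For $\tau>-1$ we note that (\ref{kernel}) does not increase with $\tau$. The estimates (i)--(iv) for $\tau=-1$ therefore still apply, and their sum is $O(\eps a_\mu)$. This completes the proof of (\ref{bound}).

Dividing the Gaussians by $1-e^{-\mu^2/\sigma^2}$ changes $\mu^2\Phi_n$ by at most
\begin{equation}
C\int e^t\,d\Gb=C\int_{-\infty}^0e^t\,(a_\mu-\Gb)\,dt\le C\eps\,a_\mu ,
\end{equation}
by (\ref{uv2}). So (\ref{bound}) holds for the second normalization as well.

Finally consider the luminosity. If each parton satisfies (a)--(c), then so do $F_1F_2$ and $W_1W_2$, with a larger $M$. This gives the bound for (\ref{lum1}). The impact parameter form of (\ref{lum2}) is $W_{n,1}W_{n,2}$. By the Leibniz rule and $\partial^iF_j=O(\rho_i)F_j$, this product satisfies (\ref{window}), (\ref{c2}) and (\ref{c3}), with $F=F_1F_2$ and larger constants. The estimates (i)--(iv) used nothing else about $W_n$, so they give the bound for (\ref{lum2}).

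\section{Effects of the non-perturbative domain}

For $k\gg q_0$ the bound (\ref{bound}) limits the non-perturbative effect to a relative size $q_0^2/k^2$, times a logarithm. This holds for every $W$ allowed by (c), and so it replaces the comparison of two models in \cite{KMR}. Model-independent asymptotic expansions for this region were obtained in \cite{EMSS}. We now show that at large $\mu$ the region $k<q_0$ is also under control.

Suppose that
\begin{equation}\label{pp}
r(t_0)\ge1+2\eta
\end{equation}
for a fixed $\eta$, with $0<\eta\le1$, on which the constants may now depend. With one-loop running, $r\simeq\kappa\ln(\mu/\lambda)/\ln(\lambda/\Lambda)$, where $\kappa=6C_a/(33-2n_f)$. For the luminosity $C_a$ is replaced by the sum of the two colour factors. Condition (\ref{pp}) thus says that $q_0$ lies below the saddle point scale $\Lambda(\mu/\Lambda)^{\kappa/(1+\kappa)}$ of Parisi and Petronzio \cite{PP}. It holds at large $\mu$ if $q_0=\Lambda(\mu/\Lambda)^\theta$ with $0<\theta<\kappa/(1+\kappa)$.

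Let $t_2=t_0+\Delta$, with $\Delta=\eta/M\eps$. By (\ref{condb}) we have $r\ge1+\eta$ on $[t_0,t_2]$. It follows that $\rho(t_2)\ge1/M$, that $t_2<-1$, and that
\begin{equation}
e^{-t}F(t)\le e^{-\eta(t_2-t)}\,e^{-t_2}F(t_2)\le Ce^{-\eta(t_2-t)}\,I(t_2)\qquad(t_0\le t\le t_2).
\end{equation}
The term $\chi$ in (\ref{bound}) came from the region $t<t_0$ and from the terms $e^{t_0-t}F$ in (\ref{c1}) and (\ref{window}). For $\tau\le t_2$ we estimate these again, now bounding the Bessel factor by a constant. Up to a constant factor they give
\begin{equation}
e^{-t_0}F(t_0)+\int_{t_0}^{t_2}e^{t_0-t}\,e^{-t}F\,dt+\chi(t_2)\,I(t_2)\le C(1+\Delta)\,e^{-\eta\Delta}\,I(\tau).
\end{equation}
For $\tau\ge t_2$ we have directly $\chi(\tau)\le(1+\Delta)e^{-\Delta}$. Hence, for every $k$, we may replace $\chi$ in (\ref{bound}) by $e^{-c/\eps}$. This is a power of $\Lambda/\mu$, and is absorbed in the term $\eps^{n+1}$.

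The last term of (\ref{bound}) is also small relative to $\Phi_n$, in spite of the Sudakov suppression. Let $t_3=1-1/(2M\eps)$, which exceeds $t_0$ by (\ref{condb}) and (\ref{pp}). On $[t_3,0]$ we have $r\le\frac12$, and so $S\ge c\,\eps a_\mu e^{t/2}$. For $\tau\le t_1-1$ we keep in (\ref{lower}) only the unit interval which starts at $s=\max(\tau,t_3)$. This gives
\begin{equation}
\frac{\eps\,a_\mu}{\mu^2}\le Ce^{s/2}\,\Phi_n\le C\left(\frac k\mu+e^{-c/\eps}\right)\Phi_n .
\end{equation}
We conclude that, {\it under conditions (a)--(c) and (\ref{pp})},
\begin{equation}\label{uniform}
\boxed{\;\frac{\Phi(k)}{\Phi_n(k)}=1+O\big(\alpha_S^{n+1}(\mu)\big)+O\!\left(\frac k\mu\right)\qquad\text{uniformly for }0\le k\le c\mu.\;}
\end{equation}
Since $\Phi_n>0$, the CSS distribution is then itself strictly positive on such an interval, for small enough $\alpha_S(\mu)$ and any long-distance behaviour allowed by (c). The same is true of the CSS luminosity.

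The proof does not supply numerical values for the constants. We can see their size in the double logarithm limit of Section 2.3, at the point $k=0$ where (\ref{kmr}) fails completely. From (\ref{css}), and from (\ref{main}) after an integration by parts,
\begin{equation}
\mu^2\Phi(0)=e^{-2\gamma_E}\int e^{-t}F\,dt,\qquad\mu^2\Phi_n(0)=e^{-\gamma_E}\int e^{-t}G_n\,dt .
\end{equation}
As a function of $r=-\bar\alpha t$, the weight $e^{-t}F$ is a Gaussian of mean 1 and variance $\bar\alpha$. We average $G_0/F=h$ and $G_1/F=h-\bar\alpha h''/2$ over this Gaussian, and use $h(1)=e^{-\gamma_E}$. The result is
\begin{align}
\frac{\Phi_0(0)}{\Phi(0)}&=1+\frac{h''(1)}{2h(1)}\,\bar\alpha+\ldots=1+\left(1-\frac{\pi^2}{12}\right)\bar\alpha+O(\bar\alpha^2),\\
\frac{\Phi_1(0)}{\Phi(0)}&=1-\frac{h''''(1)}{8h(1)}\,\bar\alpha^2+\ldots\simeq1+0.47\,\bar\alpha^2+O(\bar\alpha^3).
\end{align}
For a gluon with $\alpha_S=0.2$ the corrections displayed are 1.7\% and 0.4\%. In the same limit (\ref{kmr}) gives $f_a/k^2\to0$ as $k\to0$.

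\section{Conclusions}

The KMR construction can be extended to any logarithmic order at the price of one integration. The product of the Sudakov factor and the parton density is multiplied by the calculable factor in (\ref{Gn}). Its derivative then gives the distribution of a Gaussian {\it width}, instead of the distribution of $k_t$ itself. The resulting expression (\ref{main}) is non-negative and exactly normalized. Its deviation from the CSS distribution is bounded pointwise by (\ref{bound}) and, at large $\mu$, by (\ref{uniform}) all the way to $k_t=0$. The luminosity (\ref{lum1}) has the same properties, so the negative values met in \cite{KMR} cannot occur.

The error bounds are asymptotic in $\alpha_S$ and rest on conditions (a)--(c). They do not cover large logarithms of $x$ or $1-x$, or heavy quark thresholds, and the region $k_t\sim\mu$ still requires matching to fixed order. We have treated only unpolarized distributions, so gluon spin correlations \cite{CG} must be added separately. Processes with coloured final states, such as prompt photon production, involve further soft radiation, and transverse momentum factorization may fail for them at higher orders \cite{RM}. For these processes our result describes the incoming partons only. We have not made a comparison with data.

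\end{document}
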